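\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\aq}{{\mathbb A}_{\mathbb Q}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\cusp}[1]{{\mathcal A}^{\circ}_{#1}}
\newcommand{\isob}[1]{{\mathcal T}_{#1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quotients of $L$-functions]{Quotients of $L$-functions without a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_n(\aq)$, and let $\rho$ be an isobaric sum of unitary cuspidal representations of total degree $n-2$. We give a short proof of Raghunathan's theorem that $L(s,\pi)/L(s,\rho)$ has infinitely many poles. A mean square of character sums takes the place of the converse theorem. The proof finds infinitely many poles in the critical strip, whatever the archimedean factors may be.
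\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Write $\cusp{d}$ for the set of unitary cuspidal automorphic representations of $\GL_d(\aq)$, and $\isob{d}$ for the set of isobaric sums of unitary cuspidal representations whose degrees add up to $d$. For $\tau\in\isob{d}$, the Euler product over the finite primes is $L(s,\tau)$, and its completion is $\Lambda(s,\tau)=L(s,\tau_\infty)L(s,\tau)$.

\begin{theorem}\label{main}
Let $n\ge 3$, $\pi\in\cusp{n}$ and $\rho\in\isob{n-2}$. Then $F(s)=L(s,\pi)/L(s,\rho)$ has infinitely many poles in the strip $0<\re s<1$.
\end{theorem}

This contains both assertions of Theorem 1.1 of Raghunathan \cite{Rag24}. That theorem gives infinitely many poles in $\C$, and gives infinitely many in the critical strip provided that $G(s)=L(s,\pi_\infty)/L(s,\rho_\infty)$ has only finitely many zeros. The removal of this proviso is described there as work in progress. Since $G$ has only finitely many zeros in the critical strip, we also have the following statement.

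\begin{corollary}\label{completed}
For $\pi$ and $\rho$ as above, $\Lambda(s,\pi)/\Lambda(s,\rho)$ has infinitely many poles.
\end{corollary}

For cuspidal $\rho$, the corollary is the case of degree difference two of a conjecture recorded in \cite{Oli16}. Degree difference at most one is due to Booker \cite{Boo15}, whose classification of $L$-data has recently been extended to all degrees below two by Oliver \cite{Oli26}. Special cases of difference two were treated before \cite{Rag24} by Raghunathan \cite{Rag99}, Neururer and Oliver \cite{NO20}, and Hochfilzer and Oliver \cite{HO22}, in each case through a converse theorem. The main application in \cite{Rag24} is the primitivity of the cuspidal $L$-functions of $\GL_3(\aq)$. Its deduction from Theorem \ref{main} needs no change, and we do not repeat it.

The proof in \cite{Rag24} sets out to show that a quotient with finitely many poles is automorphic. After adapting a theorem of Booker \cite{Boo03} on the poles of twists, it has to bring the twisted functional equations into the exact shape required by Weil's converse theorem and its analogue for Maass forms. This takes a case analysis of the gamma factors, a construction of archimedean Whittaker functions to remove a rational factor, and the stability of $\varepsilon$-factors under highly ramified twists.

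We keep the first step, in a form that tolerates finitely many poles and that we prove in full. All the later steps, and the converse theorems themselves, are replaced by one mean square computation. Of the gamma factors we use only Stirling's formula and unitarity on the critical line, and of the root numbers only their modulus. Besides standard facts about automorphic $L$-functions, we quote the prime number theorem and Vinogradov's bound for exponential sums over primes. No result of \cite{Rag24} is used.

Several of the ingredients are borrowed. Proposition \ref{transform} is a version of the transformation formula of Kaczorowski and Perelli \cite[Theorem 2]{KP15} that allows gamma functions in the denominator, and we prove it by the method of \cite{Boo03}. Separating the terms of such a formula with a Vandermonde matrix is a device of Booker and Krishnamurthy \cite{BK14}. The argument of Lemma \ref{local} comes from the proof of \cite[Theorem 1]{KP15}. Lemma \ref{first} belongs to the circle method approach to variances in arithmetic progressions, for which see \cite{HS17} and the references there. What appears to be new is the use of this variance, together with the functional equation, to bound the order of a Rankin--Selberg pole.

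\section{The plan of the proof and of the paper}\label{plan}

Write $F(s)=\sum_{m\ge1}a_mm^{-s}$. From Section \ref{sectwist} onwards we assume, for a contradiction, that
\begin{equation}\label{H}
F \text{ has only finitely many poles in } 0<\re s<1. \tag{H}
\end{equation}
Section \ref{secfacts} lists the facts that we quote about $L$-functions. In Sections \ref{sectwist} and \ref{secbooker} we show that a single polynomial clears the poles of all the rational additive twists of $F$ in a fixed half-plane. In Section \ref{secrs} we deduce that $\sum|a_m|^2m^{-s}$ has a pole of order $\nu\ge2$ at $s=1$. Thus the mean of $|a_m|^2$ over $m\asymp X$ grows, on average over $X$, like $(\log X)^{\nu-1}$.

In Section \ref{secmean} we consider sums of $a_m\chi(m)m^{-1/2}$ over $m\asymp X$, where $\chi$ has prime conductor close to $X^{1-\eta}$ and $\eta>0$ is small. Their mean square is given by the diagonal terms, so it measures the mean of $|a_m|^2$ at the scale $X$. Because $F$ has degree two, the functional equation turns these sums isometrically into sums of length $X^{1-2\eta}$. The mean of $|a_m|^2$ at the scale $X$ is therefore asymptotically no larger than at the scale $X^{1-2\eta}$. This is incompatible with $\nu\ge2$.

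\section{Standard facts about automorphic $L$-functions}\label{secfacts}

We put $t=\im s$, $e(x)=e^{2\pi ix}$, $\Gamma_{\R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\wt H(s)=\overline{H(\bar s)}$. A \emph{strip} is a vertical strip of finite width, and $\int_{(c)}$ is an integral along $\re s=c$. Implied constants may always depend on $\pi$ and $\rho$.

A meromorphic function has \emph{finite order} if it is a quotient of entire functions of finite order. If such a function is holomorphic in an open strip, then it is $O(\exp|s|^A)$ in each closed substrip, for some $A$, so the Phragm\'en--Lindel\"of principle applies to it. Indeed, the bound holds off a family of discs whose radii have a finite sum \cite[\S8.71]{Tit39}, and the maximum principle extends it to the discs.

Let $\tau\in\cusp{d}$ have conductor $N_\tau$. We use the following facts. See \cite{GJ72}, \cite{JS81} and \cite[\S2 and Appendix]{RS96}, together with \cite{JS76,Sha81} for the non-vanishing statements and \cite{BH97} for the conductor bound.

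\begin{enumerate}
\item[(L1)] We have $L(s,\tau_p)=\prod_{u\in A_p(\tau)}(1-up^{-s})^{-1}$, where $A_p(\tau)$ is a multiset of at most $d$ numbers with $p^{-d/2}<|u|<p^{1/2}$. If $p\nmid N_\tau$, it has $d$ elements and is stable under $u\mapsto1/\bar u$. The Dirichlet series for $\log L(s,\tau)$ converges absolutely for $\re s>1$.

\item[(L2)] The function $L(s,\tau)$ has finite order and no zeros in $\re s\ge1$. It is entire, apart from at most one pole when $d=1$. We have $L(s,\tau_\infty)=\prod_{j=1}^d\Gamma_{\R}(s+\mu_j(\tau))$ and
\[
\Lambda(s,\tau)=\varepsilon_\tau N_\tau^{1/2-s}\wt\Lambda(1-s,\tau),\qquad|\varepsilon_\tau|=1.
\]

\item[(L3)] Let $\chi$ be a primitive Dirichlet character of conductor $q$. Then $\tau\times\chi\in\cusp d$, its archimedean factor depends on $\chi$ only through $\chi(-1)$, and $A_p(\tau\times\chi)=\chi(p)A_p(\tau)$ for $p\nmid q$. Also $N_{\tau\times\chi}\le N_\tau q^d$. If $(q,N_\tau)=1$, then equality holds and $A_p(\tau\times\chi)$ is empty for $p\mid q$.

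\item[(L4)] Let $\tau'\in\cusp{d'}$, and let $S$ be a finite set of primes containing those dividing $N_\tau N_{\tau'}$. The logarithm of
\[
L_S(s,\tau\times\tilde\tau')=\prod_{p\notin S}\ \prod_{u\in A_p(\tau),\,v\in A_p(\tau')}(1-u\bar vp^{-s})^{-1}
\]
is an absolutely convergent Dirichlet series for $\re s>1$. At $s=1$ the continuation of this product has a simple pole if $\tau\simeq\tau'$, and is finite and non-zero otherwise.
\end{enumerate}

For $\rho=\boxplus_i\rho_i$, the $L$-functions and conductors are the products of those of the $\rho_i$, and the parameters are those of all the $\rho_i$ together. By (L1), the series $\sum a_mm^{-s}$ converges absolutely for $\re s>1$. Its coefficients are multiplicative, with
\begin{equation}\label{euler}
\phi_p(x):=\sum_{j\ge0}a_{p^j}x^j=\prod_{u\in A_p(\rho)}(1-ux)\prod_{u\in A_p(\pi)}(1-ux)^{-1}.
\end{equation}

For primitive $\chi$ put $F(s,\chi)=L(s,\pi\times\chi)/L(s,\rho\times\chi)$. This function has finite order. In $\re s\ge1$ it has no poles and only finitely many zeros. Let $G_\pm$ be the corresponding quotient of archimedean factors when $\chi(-1)=\pm1$. Then
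\begin{equation}\label{fe}
F(s,\chi)=\varepsilon_\chi N_\chi^{1/2-s}\gamma_\pm(s)\wt F(1-s,\chi),
\qquad\gamma_\pm(s)=\frac{\wt G_\pm(1-s)}{G_\pm(s)},
\end{equation}
where $|\varepsilon_\chi|=1$, $N_\chi=N_{\pi\times\chi}/N_{\rho\times\chi}$ and $|\gamma_\pm(\frac12+it)|=1$. For the trivial character we write $\varepsilon$ and $N$. Note that $N$ is a positive rational number.

In any strip, $\gamma_\pm$ has finitely many zeros and poles and grows at most polynomially. More precisely, on a fixed vertical line Stirling's formula gives an asymptotic expansion
\begin{equation}\label{stirling}
\frac{\Gamma_{\R}(s+\mu)}{\Gamma_{\R}(1-s+\bar\mu)}\sim
\Big(\frac t{2\pi}\Big)^{s-\frac12+i\im\mu}e^{-it}\sum_{j\ge0}\kappa_jt^{-j}
\qquad(t\to+\infty),
\end{equation}
with $\kappa_0\ne0$. Twisting both $\pi$ and $\rho$ by $|\det|^{it_0}$ translates $F$ vertically, and adds $2t_0$ to $\sum\im\mu_j(\pi)-\sum\im\mu_j(\rho)$. We may therefore assume that
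\begin{equation}\label{normal}
\sum_j\im\mu_j(\pi)=\sum_j\im\mu_j(\rho).
\end{equation}

\section{The additive twists of $F(s)$}\label{sectwist}

For $\alpha\in\Q$ and $\re s>1$ let
\[
F(s,\alpha)=\sum_{m\ge1}a_me(-m\alpha)m^{-s}.
\]
Fix $k=2n+2$. The first lemma concerns the two sides of the critical strip and does not use \eqref{H}.

\begin{lemma}\label{left}
Each $F(s,\alpha)$ continues to a meromorphic function of finite order with no poles in $\re s\ge1$. There is a non-zero polynomial $P_0$, with all its zeros in $\re s\le-n$, such that $P_0(s)F(s,a/q)$ is holomorphic and $\ll(q|s|)^{O(1)}$ in $-k\le\re s\le-n$, uniformly for all integers $a$ and $q\ge1$.
\end{lemma}

\begin{proof}
Sort the integers $m$ according to $d=(m,q)$, and write $m=d\ell$. On the integers prime to $q/d$, the function $\ell\mapsto e(-ad\ell/q)$ is a combination of the characters $\psi$ modulo $q/d$, with coefficients of modulus at most $1$. Hence $F(s,a/q)$ is a combination, with such coefficients, of the $q$ series
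\[
d^{-s}\sum_{\ell\ge1}\frac{a_{d\ell}\psi(\ell)}{\ell^s}
=d^{-s}F(s,\chi)\prod_{p\mid q}\bigg(\frac{L(s,\rho_p\times\chi_p)}{L(s,\pi_p\times\chi_p)}\sum_{j\ge0}a_{p^{j+v}}x^j\bigg).
\]
Here $\chi$ is the primitive character inducing $\psi$, $p^v\,\|\,d$ and $x=\psi(p)p^{-s}$. The sum over $j$ equals $a_{p^v}$ if $\psi(p)=0$, and equals $x^{-v}\big(\phi_p(x)-\sum_{j<v}a_{p^j}x^j\big)$ otherwise.

The factor at $p$ is thus a Laurent polynomial in $p^{-s}$ divided by at most $2n$ terms $1-up^{-s}$ with $p^{-n/2}<|u|<p^{1/2}$. These terms do not vanish for $\re s\ge1$, which gives the first assertion. For $\re s\le-n$ they have modulus at least $p^{n/2}-1\ge1$. Since $|a_{p^j}|\le p^{O(j)}$ by \eqref{euler}, the factor at $p$ is holomorphic and bounded by $p^{O(v+1)}$ in $-k\le\re s\le-n$. The product over $p\mid q$ is therefore bounded by $q^{O(1)}$.

Finally, apply \eqref{fe} to $F(s,\chi)$. In this strip $\wt F(1-s,\chi)\ll1$ by (L1), and $N_\chi\le N_\pi q^n$ by (L3). It suffices to let $P_0$ clear the poles of $\gamma_+$ and $\gamma_-$ in the strip.
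\end{proof}

By \eqref{H} and \eqref{fe}, the function $F$ has finitely many poles in every strip. By Phragm\'en--Lindel\"of, it grows at most polynomially there.

\begin{proposition}\label{transform}
There are non-zero polynomials $R_0,\dots,R_{k+1}$ such that, for every rational $\alpha>0$, the function
\begin{equation}\label{diff}
(N\alpha^2)^{s-1/2}\,\wt F\Big(s,\frac1{N\alpha}\Big)-\sum_{r=0}^{k+1}\alpha^{-r}R_r(s)F(s+r,\alpha)
\end{equation}
is holomorphic in $\re s>-k$.
\end{proposition}

\begin{proof}
Fix $c\in(1,\frac32)$ such that $\gamma_+$ has no zero on $\re s=c$. Put
\[
g(s)=(2\pi)^{-s}\Gamma(s)=\tfrac12\Gamma_{\R}(s)\Gamma_{\R}(s+1),\qquad
f_j(z)=\sum_{m\ge1}a_mm^je^{-2\pi mz}.
\]
For $\re z>0$, $j\ge-1$ and $\beta\in\Q$, Mellin inversion gives
\begin{equation}\label{mellin}
f_j(z+i\beta)=\frac1{2\pi i}\int_{(c)}g(s+j)F(s,\beta)z^{-s-j}\,ds.
\end{equation}

The function $g(1-s+k)/(\gamma_+(s)g(s+k))$ is a product of $n$ ratios of the form \eqref{stirling}, divided by $n$ others. By \eqref{normal} their leading factors cancel, leaving an asymptotic series in $1/t$ with non-zero constant term. Also $g(s+k-j)/g(s+k)$ is a rational function of degree $-j$. Hence there are constants $c_j$, with $c_0\neq0$, such that on $\re s=c$
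\begin{equation}\label{expand}
\frac{g(1-s+k)}{\varepsilon\gamma_+(s)}=\sum_{j=0}^{k+1}c_jg(s+k-j)+E(s),
\end{equation}
where $E(s)\ll t^{c-5/2}e^{-\pi t/2}$ as $t\to+\infty$. The function $E$ is continuous on this line. It decays exponentially as $t\to-\infty$, because every other term of \eqref{expand} does.

Now fix $\alpha$, on which the implied constants in this proof may depend. For $0<y\le1$ let
\[
z=\frac{\alpha}{y-i}=\frac{i\alpha}{1+iy}=i\alpha+\frac{\alpha y}{1+iy}.
\]
Then $|z|\asymp1$ and $0<\arg z<\pi/2$. In the formula
\[
\wt f_k\Big(\frac1{Nz}\Big)=\frac1{2\pi i}\int_{(c)}g(s+k)\wt F(s)(Nz)^{s+k}\,ds
\]
move the contour to $\re s=1-c$. The finitely many residues contribute $O(1)$. Replace $s$ by $1-s$, and apply \eqref{fe} and \eqref{expand}. Since $|z^{-s}|\asymp e^{t\arg z}$ and $c<\frac32$, the term $E$ also contributes $O(1)$. Evaluating the other terms by \eqref{mellin} with $\beta=0$, we find that
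\begin{equation}\label{modular}
N^{-k-1/2}\,\wt f_k\Big(\frac{y-i}{N\alpha}\Big)=\sum_{j=0}^{k+1}c_jz^{2k+1-j}f_{k-j}(z)+O(1).
\end{equation}

Next, \eqref{mellin} with $\beta=\alpha$ gives
\[
z^{2k+1-j}f_{k-j}(z)=\frac{i^{2k+1-j}}{2\pi i}\int_{(c)}g(s+k-j)F(s,\alpha)\alpha^{k+1-s}y^{j-k-s}(1+iy)^{s-k-1}\,ds.
\]
Insert the Taylor expansion
\[
(1+iy)^{s-k-1}=\sum_{l=0}^{k+1-j}\binom{s-k-1}{l}(iy)^l+O\big(y^{k+2-j}|s|^{k+2}e^{\pi|t|/4}\big).
\]
The remainder contributes $O(y^{2-c})=O(1)$. In the term indexed by $(j,l)$, put $r=j+l$, replace $s$ by $s+r$, and move the contour back to $\re s=c$. No pole is crossed, and \eqref{modular} becomes
\begin{multline}\label{asymp}
N^{-k-1/2}\,\wt f_k\Big(\frac{y-i}{N\alpha}\Big)\\
-\frac1{2\pi i}\int_{(c)}g(s+k)\alpha^{k+1-s}\sum_{r=0}^{k+1}\alpha^{-r}R_r(s)F(s+r,\alpha)\,y^{-s-k}\,ds=O(1),
\end{multline}
where
\[
R_r(s)=\sum_{j+l=r}c_j\,i^{2k+1-j+l}\binom{s+r-k-1}{l}\frac{g(s+k+l)}{g(s+k)}.
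\]
The summand is a polynomial of degree at most $2l$, and $c_0\neq0$. So $R_r$ has degree exactly $2r$, and it does not depend on $\alpha$.

The left side of \eqref{asymp} is defined for all $y>0$. It is bounded for $y\le1$. It decays faster than any power of $y$ as $y\to\infty$, as one sees for the integral by moving the contour to the right. Its integral against $y^{s+k-1}\,dy$ over $(0,\infty)$ is therefore holomorphic in $\re s>-k$. For $\re s>c$ this integral is $g(s+k)\alpha^{k+1-s}$ times \eqref{diff}. As $1/g$ is entire, the proposition follows.
\end{proof}

\section{A uniform analogue of Booker's theorem}\label{secbooker}

\begin{theorem}\label{booker}
There are a positive integer $C$ and a non-zero polynomial $P$, with all its zeros in $\re s<1$, such that $P(s)F(s,a/q)$ is holomorphic and $O\big(q^C(1+|t|)^C\big)$ in $-n\le\re s\le2$, uniformly for all integers $a$ and $q\ge1$.
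\end{theorem}

\begin{proof}
By periodicity we may take $\alpha=a/q>0$. Lemma \ref{left} and Proposition \ref{transform} show that
\[
\sum_{r=0}^{k+1}(\alpha+h)^{-r}\,\wt P_0(s)R_r(s)F(s+r,\alpha)\qquad(h=0,1,\dots,k+1)
\]
is holomorphic in $-k<\re s<-n$, since $F(s,\alpha+h)=F(s,\alpha)$. The Vandermonde matrix $\big((\alpha+h)^{-r}\big)_{h,r}$ is invertible. Hence each function $\wt P_0(s)R_r(s)F(s+r,\alpha)$ is holomorphic in that strip.

Take $r=n+1$. Then the polynomial $\wt P_0(s-r)R_r(s-r)$ clears the poles of $F(s,\alpha)$ in $-n-1<\re s<1$. Delete its linear factors that vanish in $\re s\ge1$, multiply by $P_0(s)$, and call the result $P(s)$. By Lemma \ref{left}, the function $P(s)F(s,\alpha)$ has finite order and is holomorphic in $\re s>-n-1$. The required bound holds on $\re s=-n$ by the same lemma, and on $\re s=2$ by absolute convergence. Phragm\'en--Lindel\"of, applied to $P(s)F(s,\alpha)(s+n+1)^{-C}$, gives it in between.
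\end{proof}

\section{The Rankin--Selberg series associated to $F(s)$}\label{secrs}

Let $S$ be the set of primes dividing $N_\pi N_\rho$.

\begin{lemma}\label{local}
If $p\notin S$, then $A_p(\pi)$ consists of $A_p(\rho)$ and two further numbers $u,v$ with $|uv|=1$.
\end{lemma}

\begin{proof}
By Theorem \ref{booker}, the function
\[
\frac{F(s)}{\phi_p(p^{-s})}=\sum_{p\nmid m}\frac{a_m}{m^s}=F(s)-\frac1p\sum_{a=1}^pF(s,a/p)
\]
has finitely many poles in $-n\le\re s\le0$. By \eqref{fe}, $F$ has finitely many zeros there. So $1/\phi_p(p^{-s})$ has finitely many poles in this strip, and being periodic, it has none. By \eqref{euler} and (L1), every number of modulus at most $1$ therefore occurs at least as often in $A_p(\pi)$ as in $A_p(\rho)$. The symmetry $u\mapsto1/\bar u$ extends this to all numbers. The two remaining elements of $A_p(\pi)$ form a multiset with the same symmetry, so their product has modulus $1$.
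\end{proof}

\begin{proposition}\label{pole}
The series $D(s)=\sum|a_m|^2m^{-s}$ converges for $s>1$. There are an integer $\nu\ge2$ and a constant $\kappa>0$ such that $D(1+\epsilon)\sim\kappa\epsilon^{-\nu}$ as $\epsilon\to0^+$.
\end{proposition}

\begin{proof}
For $p\notin S$ we have $\phi_p(x)=(1-ux)^{-1}(1-vx)^{-1}$, with $u,v$ as in the lemma. Summing geometric series gives the classical identity
\[
\sum_{j\ge0}|a_{p^j}|^2x^j=\frac{1-|uv|^2x^2}{(1-u\bar ux)(1-u\bar vx)(1-v\bar ux)(1-v\bar vx)}.
\]
Hence, for $s>1$,
\[
D(s)=\frac{L_S(s,\pi\times\tilde\pi)L_S(s,\rho\times\tilde\rho)}{L_S(s,\pi\times\tilde\rho)L_S(s,\rho\times\tilde\pi)}
\ \prod_{p\notin S}(1-p^{-2s})\ \prod_{p\in S}\sum_{j\ge0}\frac{|a_{p^j}|^2}{p^{js}}.
\]
The last two products are continuous and positive at $s=1$, by (L1). No $\rho_i$ is isomorphic to $\pi$. So (L4) gives the result, with $\nu=1+\#\{(i,j):\rho_i\simeq\rho_j\}$.
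\end{proof}

\section{A mean square of character sums and the proof of Theorem \ref{main}}\label{secmean}

With $P$ and $C$ as in Theorem \ref{booker}, fix $\delta\in(0,\frac12)$ such that the zeros of $P$ lie in $\re s<1-\delta$. For large $X$ put
\[
C_1=C+2,\qquad\eta=\frac{\delta}{12C_1+6},\qquad K=X^\eta,\qquad Q=X/K.
\]
Let $w$ be a smooth function supported in $[1,2]$, on which implied constants may depend. We normalise Mellin transforms by $\hat w(s)=\int_0^\infty w(x)x^{s-1/2}\,dx/x$. Set $b_m=a_mm^{-1/2}w(m/X)$ and
\[
M(X)=\sum_m|b_m|^2,\qquad B(\alpha)=\sum_mb_me(-m\alpha),\qquad B(\chi)=\sum_mb_m\chi(m).
\]
For primes $p\asymp Q$ we shall estimate
\[
V_p=\frac1{p-1}\sum_{\substack{\chi\bmod p\\ \chi\text{ non-principal}}}|B(\chi)|^2
\]
in two ways. The first uses Vinogradov's bound \cite[Chapter 25]{Dav00}: if $(a,q)=1$ and $|\theta-a/q|\le q^{-2}$, then
\begin{equation}\label{vino}
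\sum_{p\le x}e(p\theta)\log p\ll\big(xq^{-1/2}+x^{4/5}+x^{1/2}q^{1/2}\big)(\log x)^4.
\end{equation}

\begin{lemma}\label{first}
Fix $0<\xi\le1$, and let $\mathcal P$ be the set of primes in $(Q,(1+\xi)Q]$. The average of $V_p$ over $p\in\mathcal P$, with weights $\log p$, is $M(X)+O_\xi(1)$.
\end{lemma}

\begin{proof}
The total weight is $\asymp Q$ by the prime number theorem. Also $M(X)\ll K$, since $D(1+\eta)$ converges. For real $\beta$ put $v(x)=w(x)e(-\beta Xx)$. Integration by parts gives $\hat v(s)\ll(1+|\beta|X)^{C_1}(1+|t|)^{-C_1}$ in any strip. So, by Theorem \ref{booker},
\begin{equation}\label{major}
\begin{aligned}
B\Big(\frac aq+\beta\Big)&=\frac1{2\pi i}\int_{(1-\delta)}F\Big(s,\frac aq\Big)\hat v(s)X^{s-1/2}\,ds\\
&\ll X^{1/2-\delta}\big(q(1+|\beta|X)\big)^{C_1}.
\end{aligned}
\end{equation}

Let $U_p=\sum_{p\mid m}b_m$. Orthogonality of characters gives
\[
V_p=\sum_{m\equiv m'\bmod p}b_m\overline{b_{m'}}-|U_p|^2-\frac{|B(0)-U_p|^2}{p-1}.
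\]
We have $|B(0)|^2\ll X^{1-2\delta}\le Q$ by \eqref{major}. An integer $m\le2X$ has at most one prime factor in $\mathcal P$, so Cauchy's inequality gives $\sum_{p\in\mathcal P}|U_p|^2\le2KM(X)\ll K^2$. The last two terms are therefore $O(1)$ on average. The first term is
\[
M(X)+\sum_{0<|h|<K}\int_0^1|B(\alpha)|^2e(hp\alpha)\,d\alpha.
\]
With $T(\theta)=\sum_{p\in\mathcal P}e(p\theta)\log p$, it remains to prove that
\begin{equation}\label{offdiag}
\int_0^1|B(\alpha)|^2\,|T(h\alpha)|\,d\alpha\ll Q/K\qquad(1\le h<K).
\end{equation}

For each $\alpha$, Dirichlet's theorem gives coprime $a,q$ with $q\le QK^{-5}$ and $|h\alpha-a/q|\le K^5/(qQ)$. The $\alpha$ for which one can take $q\le K^5$ form a set of measure at most $2K^{10}/Q$. Each of them lies within $K^6/X$ of a fraction with denominator $hq\le K^6$, so \eqref{major} gives
\[
|B(\alpha)|^2\ll X^{1-2\delta}K^{24C_1}=XK^{-12}.
\]
As $T\ll Q$, these $\alpha$ contribute $O(XK^{-2})=O(Q/K)$ to \eqref{offdiag}. For all other $\alpha$ we have $K^5<q\le QK^{-5}$, and \eqref{vino} gives
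\[
T(h\alpha)\ll\big(QK^{-5/2}+Q^{4/5}\big)(\log Q)^4\ll QK^{-2}.
\]
By Parseval's identity they contribute $O(QK^{-2}M(X))=O(Q/K)$.
\end{proof}

The second estimate comes from the functional equation. The poles allowed by Theorem \ref{booker} do no harm, since we can make $\hat w$ vanish at them.

\begin{lemma}\label{second}
There are a non-zero $w$ as above and a continuous function $W_0\ge0$ on $(0,\infty)$, with
\[
W_0(x)\ll\min(x,1/x),\qquad\int_0^\infty W_0(x)\frac{dx}x=\int_0^\infty|w(x)|^2\frac{dx}x,
\]
such that for all large $X$ and all primes $Q<p\le2Q$,
\[
V_p\le\sum_{m\ge1}\frac{|a_m|^2}m\,W_0\Big(\frac{mX}{Np^2}\Big)+O(1).
\]
\end{lemma}

\begin{proof}
Let $A=3/\eta$. Let $P_1$ be a non-zero polynomial multiple of $P$ that clears the poles of $\gamma_\pm$ in $|\re s-\frac12|\le A$. Take any non-zero smooth $w_0$ supported in $[1,2]$, and put $w=P_1(\frac12-x\frac d{dx})w_0$. Then $\hat w=P_1\hat w_0$, so $w\neq0$. Define
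\[
w_\pm(x)=\frac1{2\pi i}\int_{(1/2)}\gamma_\pm(s)\hat w(s)x^{s-1/2}\,ds,\qquad
W_0=\tfrac12\big(|w_+|^2+|w_-|^2\big).
\]
The contour may be moved anywhere in $|\re s-\frac12|\le A$, so $w_\pm(x)\ll\min(x,1/x)^A$. Since $|\gamma_\pm|=1$ on $\re s=\frac12$, Plancherel's theorem shows that $w_\pm$ and $w$ have the same norm in $L^2(dx/x)$. Thus $W_0$ has the two stated properties.

Let $\chi$ be a non-principal character modulo $p$, with $\chi(-1)=\pm1$. As $X$ is large, $p\notin S$. By (L3), $N_\chi=Np^2$ and $F(s,\chi)=\sum a_m\chi(m)m^{-s}$. This series is a linear combination of the $F(s,a/p)$. By Theorem \ref{booker}, $F(s,\chi)\hat w(s)$ is therefore holomorphic and rapidly decreasing in $-1\le\re s\le2$. Moving the contour from $\re s=2$ and applying \eqref{fe}, we obtain
\[
B(\chi)=\frac1{2\pi i}\int_{(-1)}F(s,\chi)\hat w(s)X^{s-1/2}\,ds
=\varepsilon_\chi\sum_{m\ge1}\frac{\overline{a_m\chi(m)}}{\sqrt m}\,w_\pm\Big(\frac{mX}{Np^2}\Big).
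\]

Let $B^*(\chi)$ be the part of the last sum with $m<p/2$. Since $\sum|a_m|m^{-2}$ converges, $B^*(\chi)\ll X^{3/2}$. For $m>p/2$ the weight $w_\pm$ is $\ll K^{-A}(Q/m)^A\ll X^{-3}(Q/m)^{3/2}$, so the rest of the sum is $O(X^{-3/2})$. Hence $|B(\chi)|^2=|B^*(\chi)|^2+O(1)$.

Now sum over $\chi$. Including the principal character, with $B^*$ defined by the same formula, can only increase $\sum|B^*(\chi)|^2$. For $1\le m,m'<p/2$ and either sign,
\[
\frac1{p-1}\sum_{\chi(-1)=\pm1}\overline{\chi(m)}\chi(m')=
\begin{cases}\frac12&\text{if }m=m',\\0&\text{otherwise.}\end{cases}
\]
The lemma follows on expanding the squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{H}, and take $w$ and $W_0$ from Lemma \ref{second}. Put
\[
\lambda=1-2\eta,\qquad W(x)=\max_{1\le u\le(1+\xi)^2}W_0\Big(\frac x{Nu}\Big).
\]
Then $W(x)\ll\min(x,1/x)$ uniformly for $0<\xi\le1$. By dominated convergence, $\int W\,dx/x\to\int|w|^2\,dx/x$ as $\xi\to0$. Since $\lambda<1$, we can fix $\xi$ so that
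\begin{equation}\label{gap}
\lambda\int_0^\infty W(x)\frac{dx}x<\int_0^\infty|w(x)|^2\frac{dx}x.
\end{equation}

As $Q^2/X=X^\lambda$, Lemmas \ref{first} and \ref{second} give
\[
M(X)\le\sum_{m\ge1}\frac{|a_m|^2}m\,W\Big(\frac m{X^\lambda}\Big)+O(1)
\]
for large $X$, and hence for all $X\ge\frac12$. For $X<\frac12$ we have $M(X)=0$. Integrate against $X^{-\epsilon}\,dX/X$, where $\epsilon>0$ is small. All terms being non-negative, we obtain
\[
D(1+\epsilon)\int_0^\infty|w(x)|^2x^\epsilon\frac{dx}x
\le\frac1\lambda D\Big(1+\frac\epsilon\lambda\Big)\int_0^\infty W(x)x^{\epsilon/\lambda}\frac{dx}x+O\Big(\frac1\epsilon\Big).
\]
Divide by $D(1+\epsilon)$ and let $\epsilon\to0$. By Proposition \ref{pole} the error term disappears, and
\[
\int_0^\infty|w(x)|^2\frac{dx}x\le\lambda^{\nu-1}\int_0^\infty W(x)\frac{dx}x.
\]
Since $\nu\ge2$, this contradicts \eqref{gap}. Hence \eqref{H} is false.
\end{proof}

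\end{document}
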